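\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainThm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\sH{\mathscr{H}}
\def\sV{\mathscr{V}}
\def\wt{\widetilde}
\DeclareMathOperator{\diver}{div}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{\textit{#1}}}}

\title{Well-posedness of the KWC System without Regularization,\\ and a Sharp Condition for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The KWC system is a phase field model of grain boundary motion. Antil, Mizuno and Shirakawa showed that it becomes well-posed when two pseudo-parabolic terms are added. This article removes both terms and adds no other diffusion. The mobilities are positive and depend on the unknown. In dimensions one and two, all bounded initial data of finite energy generate a unique solution, which depends H\"older continuously on the data. The same holds in every dimension $N$ if $\eta_0$ has vanishing mean oscillation and $|D\theta_0|(B_r)=o(r^{N-2})$ uniformly over balls of radius $r$. The last condition is sharp: for every $N\ge3$ we construct two energy-dissipating solutions with the same data, for which $\eta_0\equiv1$ and $|D\theta_0|(B_r)=O(r^{N-2})$.

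\medskip\noindent
{\small Keywords: KWC system, total variation, uniqueness, regularity, non-uniqueness.}

\section{Introduction}

Kobayashi, Warren and Carter \cite{KWC} describe a planar polycrystal by an orientation order $\eta$ and an orientation angle $\theta$. These evolve by a gradient flow of the energy
\[
\F(\eta,\theta):=\frac12\int_\Omega|\nabla\eta|^2\,dx+\int_\Omega G(\eta)\,dx+\int_\Omega\alpha(\eta)|D\theta|.
\]
Let $N\ge1$ and $0<T<\infty$. Let $\Omega\subset\R^N$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer normal $n_\Gamma$, and put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\Gamma$. With $g=G'$, mobilities $\alpha_0,\alpha$ and forcings $u,v$, the flow is
\[
\mathrm{(S)}:\quad
\begin{cases}
\partial_t\eta-\Delta\eta+g(\eta)+\alpha'(\eta)|D\theta|=u&\text{in }Q,\\[1ex]
\alpha_0(\eta)\partial_t\theta-\diver\Bigl(\alpha(\eta)\dfrac{D\theta}{|D\theta|}\Bigr)=v&\text{in }Q,\\[1ex]
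\nabla\eta\cdot n_\Gamma=0,\quad \alpha(\eta)\frac{D\theta}{|D\theta|}\cdot n_\Gamma=0&\text{on }\Sigma,\\[1ex]
\eta(0)=\eta_0,\quad\theta(0)=\theta_0&\text{in }\Omega.
\end{cases}
\]

Existence for (S) was proved by Moll and Shirakawa \cite{MS}; see also \cite{MSW}. Uniqueness has been obtained only after a regularizing term is added. Ito, Kenmochi and Yamazaki \cite{IKY} added a linear diffusion $-\kappa\Delta\theta$ and proved uniqueness for $N=1$. Antil, Mizuno and Shirakawa \cite{AMS}, whose paper is the starting point of this one, added $-\mu^2\Delta\partial_t\eta$ and $-\nu^2\Delta\partial_t\theta$ to the two equations. They proved well-posedness for $\mu,\nu>0$, $N\le3$ and $H^2$ data. This was extended to $H^1$ data in \cite{Miz}, and to more general pseudo-parabolic systems in \cite{AMSU}. The closest result is that of Mizuno and Shirakawa \cite{MiS}. It reaches $\mu=\nu=0$, but it needs $\kappa>0$, $N\le4$, $\eta_0\in H^3(\Omega)$, and $\theta_0$ in the domain of the diffusion operator.

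In all these uniqueness theorems $\theta(t)\in H^1(\Omega)$, so $\theta$ cannot jump across a grain boundary. According to the recent account in \cite[Section 1]{GKOS}, uniqueness without added diffusion was not known even for $N=1$.

We treat the case $\mu=\nu=\kappa=0$ and prove three theorems.
\begin{description}
\item[Main Theorem 1.] In every dimension, (S) has a solution, and all solutions gain regularity at positive times.
\item[Main Theorem 2.] Uniqueness and continuous dependence hold under a scale-invariant condition on the initial data, which is automatic for $N\le2$.
\item[Main Theorem 3.] For every $N\ge3$, uniqueness can fail at the borderline of that condition.
\end{description}
The condition admits all initial data of \cite{AMS}, and piecewise constant angles on finitely many Lipschitz grains. We do not need $\alpha$ to be convex. On the other hand, we ask more of the coefficients than \cite{AMS} does: both mobilities are positive and locally $C^{1,1}$, and the forcings are bounded and Lipschitz in time. The degenerate case $\alpha(0)=0$ is not treated.

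The proof of uniqueness has three parts. Data that are small at small scales generate a regular solution for a short time. A weak--strong estimate identifies every other solution with it. Finally, every solution satisfies $|D\theta(t)|(B_r)\le C(r^N/t+r^{N-1})$, so the argument can be restarted at any positive time.

Several ideas are borrowed. The time-discretization follows \cite{AMS,MS}, and the description of the flux by vector fields follows \cite{Anz,ABCM}. The bound for $\partial_t\theta$ adapts the regularizing effect of homogeneity found by B\'enilan and Crandall \cite{BC}; see also \cite{HM}. Measuring one solution against the vector field of another is the principle of the weak--strong theory in \cite{FHLS}. Smallness of scaled local energies is used as for harmonic map flow \cite{Str}. Seeking non-uniqueness at a scale-invariant singularity is in the spirit of \cite{JS}.

\medskip\noindent{\bf Outline:}
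Section 2 collects notation and tools, and Section 3 states the results. Section 4 constructs global weak solutions and local regular solutions. Section 5 proves the Main Theorems.

\section{Preliminaries}

\head{Basic notations.}
We put $[\xi]^+:=\max\{\xi,0\}$ and
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad V_\infty:=V\cap L^\infty(\Omega),\quad \sH:=L^2(0,T;H),\quad\sV:=L^2(0,T;V).
\]
The norm of a space $X$ is $|\cdot|_X$, and that of $L^p(\Omega)$ is $|\cdot|_p$. An integral sign without a domain means integration over $\Omega$. Measures on $\Omega$ are extended by zero. For $x\in\R^N$ and $0<r\le1$ we use the weight
\[
\zeta_{x,r}(y):=e^{-|y-x|/r},\qquad|\nabla\zeta_{x,r}|\le\zeta_{x,r}/r,\qquad\int\zeta_{x,r}\le Cr^N.
\]
The sums of $\zeta_{x,r}$ and of $\zeta_{x,r}^2$ over $x\in r\mathbb Z^N$ lie between two positive constants depending only on $N$.

\head{Notations in BV-theory. (cf.\ \cite{MS}, \cite[Section 1]{MSW})}
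For $\theta\in BV(\Omega)\cap H$ and $\psi\in V_\infty$, the weighted total variation satisfies
\begin{equation}\label{strict}
\int\psi|D\theta|=\lim_{n\to\infty}\int\psi|\nabla\theta_n|
\end{equation}
whenever $\theta_n\in C^\infty(\overline\Omega)$, $\theta_n\to\theta$ in $H$ and $\int|\nabla\theta_n|\to|D\theta|(\Omega)$. Such sequences exist. For $\psi$ continuous on $\overline\Omega$, this is the usual integral. If $\inf\psi>0$, then $\Phi_\psi(\theta):=\int\psi|D\theta|$, extended by $\infty$, is convex and lower semicontinuous on $H$.

Let $\mathcal Z$ be the set of vector fields $z$ with $|z|\le1$, $\diver z\in H$ and $z\cdot n_\Gamma=0$ in the weak sense. For $z\in\mathcal Z$ define the \emph{defect}
\[
\cD[\theta,z](\psi):=\int\psi|D\theta|+\int\theta\diver(\psi z)=\lim_{n\to\infty}\int\psi\,(|\nabla\theta_n|-z\cdot\nabla\theta_n),\qquad\psi\in V_\infty .
\]
It is a positive linear functional of $\psi$. We say that $z$ \emph{calibrates} $\theta$ if $\cD[\theta,z](1)=0$. In that case $z$ calibrates all positive multiples of $\theta$, and positivity gives
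\begin{equation}\label{cal}
\int\psi|D\theta|=-\int\theta\diver(\psi z)\quad\text{for all }\psi\in V_\infty.
\end{equation}
For any $\theta\in BV(\Omega)\cap H$ we have $\inf_z\cD[\theta,z](1)=0$, and hence
\begin{equation}\label{sup}
\int\psi|D\theta|=\sup_{z\in\mathcal Z}\Bigl(-\int\theta\diver(\psi z)\Bigr)\quad\text{for }0\le\psi\in V_\infty.
\end{equation}
For functions on $Q$, ``$z$ calibrates $\theta$'' means that $z$ is measurable on $Q$, that $\diver z\in\sH$, and that $z(t)$ calibrates $\theta(t)$ for a.e.\ $t$.

\begin{lemma}\label{L:cal}
Let $b\in V_\infty$ with $\inf b>0$.
\begin{itemize}
\item[(i)] $f\in\partial\Phi_b(\theta)$ if and only if $f=-\diver(bz)$ for some $z$ calibrating $\theta$.
\item[(ii)] Let $z_1,z_2$ calibrate bounded functions $\theta_1,\theta_2$. For $\psi\in V_\infty$ and nondecreasing $j\in C^1(\R)$,
\begin{gather}
\Bigl|\int\psi|D\theta_1|-\int\psi|D\theta_2|\Bigr|\le\int|\theta_1-\theta_2|\bigl(|\nabla\psi|+(|\diver z_1|+|\diver z_2|)|\psi|\bigr),\label{two}\\
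\int j(\theta_1-\theta_2)\diver\bigl(b(z_1-z_2)\bigr)\le0.\label{kato}
\end{gather}
\item[(iii)] Let $z$ calibrate $\theta\in W^{1,2}(0,T;H)$, and let $\psi\in V_\infty$. Then $\int\psi|D\theta(t)|$ is absolutely continuous on $[0,T]$, with derivative $-\int\partial_t\theta\diver(\psi z)$.
\item[(iv)] Let $z_n$ calibrate $\theta_n$ on $Q$. Suppose that $\theta_n\to\theta$ in $\sH$, that $z_n\to z$ weakly-$*$, and that $\diver z_n$ is bounded in $\sH$. Then $z$ calibrates $\theta$. If $\psi_n\to\psi$ in $\sH$ and $\psi_n$ is bounded in $\sV\cap L^\infty(Q)$, then
\[
\diver(\psi_nz_n)\to\diver(\psi z)\text{ weakly in }\sH,\qquad\int_0^T\!\!\int\psi_n|D\theta_n|\to\int_0^T\!\!\int\psi|D\theta|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By homogeneity, $f\in\partial\Phi_b(\theta)$ means that $(f,\cdot)_H\le\Phi_b$, with equality at $\theta$. This proves the ``if'' part. Conversely, the Hahn--Banach theorem gives $z$ with $|z|\le1$ and $(f,\psi)_H=\int bz\cdot\nabla\psi$ for $\psi\in V$. Testing with $\psi/b$, $\psi\in V_\infty$, shows that $z\in\mathcal Z$. Equality at $\theta$ reads $\cD[\theta,z](b)=0$, so $z$ calibrates $\theta$.

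(ii) For $\psi\ge0$, the difference in \eqref{two} lies between the two numbers $-\int(\theta_1-\theta_2)\diver(\psi z_k)$, $k=1,2$. Apply this to the positive and negative parts of $\psi$. For \eqref{kato} we may assume that $j'$ is bounded. Replace $\theta_k$ by $\theta_{k,n}$ as in \eqref{strict}, integrate by parts, and use
\[
(z_1-z_2)\cdot\nabla(\theta_{1,n}-\theta_{2,n})\ge-\sum_{k=1,2}\bigl(|\nabla\theta_{k,n}|-z_k\cdot\nabla\theta_{k,n}\bigr).
\]
The right side tends to zero in $L^1(\Omega)$.

(iii) By linearity we may assume $\inf\psi>0$. The claim follows from (i) and the chain rule for subdifferentials \cite[Lemme 3.3]{Bre}.

(iv) The functions $\diver(\psi_nz_n)$ are bounded in $\sH$, and $\psi_nz_n\to\psi z$ weakly. This gives the first convergence, and $z(t)\in\mathcal Z$ for a.e.\ $t$. Lower semicontinuity gives $\int_0^T|D\theta|(\Omega)\le-\int_Q\theta\diver z$, so $z$ calibrates $\theta$. The second convergence follows from \eqref{cal}.
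\end{proof}

\head{Notations for the heat equation.}
Let $K(t,x,y)\ge0$ be the Neumann heat kernel of $\Omega$. It is symmetric in $x,y$ and has integral one. We use three known facts.
\begin{itemize}
\item[(H1)] For $j,k\in\{0,1\}$ and $0<t\le1$, we have $|\partial_t^k\nabla_x^jK|\le Ct^{-(N+j)/2-k}e^{-|x-y|^2/(Ct)}$ (see \cite{EI}).
\item[(H2)] Let $2\le s<\infty$ and $t_0\le1$. Suppose that $q(0)=0$ and $\langle\partial_tq,\varphi\rangle+\int\nabla q\cdot\nabla\varphi=\int f_1\cdot\nabla\varphi$ for all $\varphi\in V$. Then $|\nabla q|_{L^s((0,t_0)\times\Omega)}\le C|f_1|_{L^s((0,t_0)\times\Omega)}$. This is maximal regularity \cite{HR}, combined with elliptic $W^{1,s}$ regularity on smooth domains.
\item[(H3)] If $0\in\Omega$, then $r^NK(r^2t,rx,ry)$ converges as $r\downarrow0$ to the Gauss kernel $K_\infty(t,x-y)$, locally uniformly on $(0,\infty)\times\R^N\times\R^N$ (see \cite{LS}).
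\end{itemize}

\section{Main results}

We make the following assumptions.
\begin{itemize}
\item[(A1)] $g$ is locally Lipschitz, with primitive $G$. The functions $\alpha_0,\alpha\in C^{1,1}_{\rm loc}(\R)$ are positive.
\item[(A2)] $u,v,\partial_tu,\partial_tv\in L^\infty(Q)$.
\item[(A3)] $\cI=[M_-,M_+]$ is a compact interval with $g(M_-)\le u\le g(M_+)$ a.e.\ and $\alpha'(M_-)\le0\le\alpha'(M_+)$.
\item[(A4)] $\eta_0\in V$ takes values in $\cI$, and $\theta_0\in BV(\Omega)\cap L^\infty(\Omega)$.
\end{itemize}
In the setting of \cite{MSW} one takes $\cI=[0,1]$. Under the conditions on $g$ and $\alpha$ in \cite{AMS}, the interval $\cI$ can be taken arbitrarily large.

\begin{definition}
A pair $[\eta,\theta]$ is a \emph{solution} to (S) if the following hold.
\begin{itemize}
\item[(S0)] $\eta\in\sV\cap W^{1,2}(0,T;V^*)$ takes values in $\cI$, $\theta\in W^{1,2}(0,T;H)\cap L^\infty(Q)$, and $\theta(t)\in BV(\Omega)$ for a.e.\ $t$.
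\item[(S1)] For a.e.\ $t$ and all $\varphi\in V_\infty$,
\[
\langle\partial_t\eta,\varphi\rangle+\int\nabla\eta\cdot\nabla\varphi+\int g(\eta)\varphi+\int\varphi\,\alpha'(\eta)|D\theta|=\int u\varphi.
\]
\item[(S2)] For a.e.\ $t$ and all $\psi\in BV(\Omega)\cap H$,
\[
\int(\alpha_0(\eta)\partial_t\theta-v)(\theta-\psi)+\int\alpha(\eta)|D\theta|\le\int\alpha(\eta)|D\psi|.
\]
\item[(S3)] $[\eta(0),\theta(0)]=[\eta_0,\theta_0]$.
\end{itemize}
It is an \emph{energy solution} if also $\eta\in W^{1,2}(0,T;H)\cap L^\infty(0,T;V)$ and, for all $t\in[0,T]$,
\begin{equation}\label{energy}
\F(\eta(t),\theta(t))+\frac12\int_0^t\!\!\int\bigl(|\partial_t\eta|^2+\alpha_0(\eta)|\partial_t\theta|^2\bigr)\le\F(\eta_0,\theta_0)+\int_0^t\!\!\int(u\,\partial_t\eta+v\,\partial_t\theta).
\end{equation}
\end{definition}

Conditions (S1) and (S2) are those of \cite{MS,MSW}. By Lemma \ref{L:cal}(i), with the Hahn--Banach step performed on $Q$, condition (S2) is equivalent to
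\[
\alpha_0(\eta)\partial_t\theta=\diver(\alpha(\eta)z)+v\quad\text{for some $z$ calibrating $\theta$ on $Q$.}
\]

\begin{mainThm}[Existence and regularity]\label{M1}
Assume (A1)--(A4). Then (S) has an energy solution. Moreover, every solution satisfies, for all $t_0\in(0,T)$ and $s<\infty$,
\begin{gather*}
\partial_t\eta\in L^\infty((t_0,T)\times\Omega),\qquad|\nabla\eta|,\ \partial_t\theta\in L^\infty(t_0,T;L^s(\Omega)),\\
\sup_{t_0\le t\le T}\ \sup_{x\in\R^N,\ 0<r\le1}r^{1-N}|D\theta(t)|(B_r(x))<\infty.
\end{gather*}
\end{mainThm}

\begin{mainThm}[Uniqueness and continuous dependence]\label{M2}
Assume (A1)--(A4). If $N\ge3$, assume also that
\begin{equation}\label{V}\tag{V}
\lim_{r\downarrow0}\ \sup_{x\in\R^N}\Bigl(r^{-N}\inf_{k\in\R}\int_{\Omega\cap B_r(x)}|\eta_0-k|\,dy+r^{2-N}|D\theta_0|(B_r(x))\Bigr)=0.
\end{equation}
Then (S) has exactly one solution $[\eta,\theta]$.

Let $[\wt\eta,\wt\theta]$ be any solution with data $[\wt\eta_0,\wt\theta_0]$ as in (A4) and forcings $\wt u,\wt v\in L^\infty(Q)$, and put
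\[
J(t):=|(\wt\eta-\eta)(t)|_H^2+|(\wt\theta-\theta)(t)|_H^2 .
\]
Then for each $\gamma\in(0,1)$,
\[
\sup_{0\le t\le T}J(t)\le C_\gamma\bigl(J(0)+|\wt u-u|_\sH^2+|\wt v-v|_\sH^2\bigr)^{1-\gamma}.
\]
The constant depends on the second solution only through an upper bound for $|D\wt\theta_0|(\Omega)$ and for the $L^\infty(Q)$ norms of $\wt\theta,\wt u,\wt v$.
\end{mainThm}

\begin{remark}\label{R:V}
For $N\le2$, condition \eqref{V} follows from (A4). This is clear for $N=1$. For $N=2$, apply Poincar\'e's inequality to an $H^1$ extension of $\eta_0$, and note that the finite measure $|D\theta_0|$ has no atoms. For $N\ge3$, it suffices that $\eta_0\in C(\overline\Omega)$, and that either $\nabla\theta_0\in L^{N/2}$ or $\theta_0$ is piecewise constant on finitely many Lipschitz domains. In particular, $H^2$ data are admissible for $N=3$.
\end{remark}

\begin{mainThm}[Non-uniqueness at the borderline]\label{M3}
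Let $N\ge3$, $u=v=0$, $g(\eta)=\eta-1$, $\alpha(\eta)=1+\eta^2/2$, $\cI=[0,1]$ and $\eta_0\equiv1$. There exist $\alpha_0\in C^\infty(\R)$ with $\alpha\le\alpha_0\le2\alpha$, and $\theta_0\in BV(\Omega)\cap L^\infty(\Omega)$ with
\[
\sup_{x\in\R^N,\ 0<r\le1}r^{2-N}|D\theta_0|(B_r(x))<\infty,
\]
such that (S) has two energy solutions which differ on every interval $(0,t)$. The energy $\F$ is nonincreasing along both.
\end{mainThm}

The mobility $\alpha_0$ in Main Theorem \ref{M3} is constructed for the purpose. We do not decide whether \eqref{V} can be dropped for special choices such as $\alpha_0=\alpha$.

\section{Approximating method}

Only the values of the coefficients on $\cI$ matter for (S). We modify them outside $\cI$ so that $g$ is constant on each of the two remaining half-lines, $\alpha_0,\alpha\in W^{2,\infty}(\R)$ have positive infima, $\alpha'\le0$ below $M_-$, and $\alpha'\ge0$ above $M_+$. We extend $u,v$ constantly in time beyond $T$. The positive constants $C,c$ may depend on $\Omega$, $T$, $\cI$, the coefficients, the bounds in (A2), the exponent $s$ below, and an upper bound for $|\theta|$.

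Let $\tau>0$ be a time step and $t_i:=i\tau$. Let $u_i,v_i$ be the means of $u,v$ over $(t_{i-1},t_i)$. Given weights $a_i\in L^\infty(\Omega)$ and $b_i\in V_\infty$, uniformly bounded above and away from zero, define $\theta_i$ as the minimizer of
\begin{equation}\label{step}
\theta\in H\mapsto\frac1{2\tau}\int a_i|\theta-\theta_{i-1}|^2+\Phi_{b_i}(\theta)-\int v_i\theta .
\end{equation}
Truncation shows that $|\theta_i|_\infty\le|\theta_{i-1}+\tau v_i/a_i|_\infty$, so the $\theta_i$ are uniformly bounded on bounded time intervals. By Lemma \ref{L:cal}(i),
\begin{equation}\label{EL}
a_ip_i=\diver(b_iz_i)+v_i,\qquad p_i:=\frac{\theta_i-\theta_{i-1}}\tau,\qquad z_i\text{ calibrates }\theta_i .
\end{equation}

We use this scheme twice. The first application allows a more general mobility, which is needed for Main Theorem \ref{M3}.

\begin{theorem}[Global solvability]\label{T:glob}
Under (A1)--(A4), the system (S) has an energy solution. It satisfies $|\theta|\le|\theta_0|_\infty$ if $v=0$. The same holds if $\alpha_0(\eta)$ is replaced by $\mathsf a(t,x,\eta)$, where $\mathsf a$ is measurable on $Q\times\cI$, uniformly Lipschitz in $\eta$, and lies between two positive constants.
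\end{theorem}

\begin{proof}
Given $[\eta_{i-1},\theta_{i-1}]$, use \eqref{step} with $b_i=\alpha(\eta_{i-1})$ and with $a_i$ the mean of $\mathsf a(t,\cdot,\eta_{i-1})$ over $(t_{i-1},t_i)$. Then let $\eta_i$ minimize
\[
\eta\in V\mapsto\frac1{2\tau}|\eta-\eta_{i-1}|_H^2+\F(\eta,\theta_i)-\int u_i\eta .
\]
A minimizer exists, since $\int\alpha(\eta)|D\theta_i|$ is weakly sequentially continuous on $V$ by \eqref{cal}. By (A3) and truncation, $\eta_i$ takes values in $\cI$. Its Euler--Lagrange equation is (S1) at $[\eta_i,\theta_i]$, with $(\eta_i-\eta_{i-1})/\tau$ and $u_i$ in place of $\partial_t\eta$ and $u$. Comparing each minimizer with its predecessor gives
\[
\F(\eta_i,\theta_i)+\frac{|\eta_i-\eta_{i-1}|_H^2}{2\tau}+\frac\tau2\int a_ip_i^2\le\F(\eta_{i-1},\theta_{i-1})+\int u_i(\eta_i-\eta_{i-1})+\tau\int v_ip_i .
\]
So the piecewise linear interpolants are bounded in $W^{1,2}(0,T;H)$, and their values are bounded in $V_\infty$ and in $BV(\Omega)\cap L^\infty(\Omega)$, respectively. Along a sequence $\tau\downarrow0$, the linear and the piecewise constant interpolants converge in $H$, uniformly in time, to a pair $[\eta,\theta]$. The interpolants of $a_i$ converge to $\mathsf a(\cdot,\eta)$ in $\sH$, and those of $\diver z_i$ are bounded in $\sH$ by \eqref{EL}. Lemma \ref{L:cal}(iv), with the weights $\alpha(\eta_{i-1})$ and $\varphi\alpha'(\eta_i)$, gives (S1) and (S2). Inequality \eqref{energy} follows by lower semicontinuity, where \eqref{sup} handles the last term of $\F$.
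\end{proof}

The second application gives regular solutions. Put
\[
\omega(\eta_0,\theta_0;r):=\sup_{x\in\R^N}\Bigl(r^{-N}\inf_{k\in\R}\int\zeta_{x,r}|\eta_0-k|+r^{2-N}\int\zeta_{x,r}|D\theta_0|\Bigr).
\]
Condition \eqref{V} implies that $\omega\to0$ as $r\downarrow0$. For the second term, cover $\R^N$ by a lattice of balls of radius $r$. For the first, take $k\in\cI$ and note that the complement of $B_{Lr}(x)$ contributes at most $Ce^{-L/2}$.

For $0<t_0\le1$ and $r=\sqrt{t_0}$ we use the local means
\[
[f]_{p,t_0}:=\sup_{x\in\R^N}\Bigl(r^{-N-2}\int_{t_0/8}^{t_0}\!\int\zeta_{x,r}|f|^p\Bigr)^{1/p}.
\]

\begin{theorem}[Local regular solutions]\label{T:loc}
Assume (A1)--(A3) and fix $s\ge4(N+2)$. Let $\eta_0\in H$ take values in $\cI$, and let $\theta_0\in BV(\Omega)\cap L^\infty(\Omega)$. Suppose that $\omega(\eta_0,\theta_0;r)\le\omega_0(r)$, where $\omega_0(r)\to0$ as $r\downarrow0$. Then (S) has a solution on some interval $[0,T_*]$ such that
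\[
F:=1+|\partial_t\theta|+|\diver z|+|\nabla\eta|
\]
satisfies $|F(t)|_s\le C/t$ for a.e.\ $t$, and
\begin{equation}\label{small}
t_0|\partial_t\eta|_{L^\infty((t_0/2,t_0)\times\Omega)}+t_0[F]_{N+2,t_0}\le\varepsilon(t_0)\quad\text{for }0<t_0\le T_*.
\end{equation}
Here $\varepsilon$ is bounded and $\varepsilon(t_0)\to0$ as $t_0\downarrow0$. The quantities $T_*$, $C$ and $\varepsilon$ depend on the initial data only through $\omega_0$ and an upper bound for $|\theta_0|_\infty$.
\end{theorem}

The proof is a fixed point argument, prepared by three lemmas. For a given $\bar\eta\in\sV$, consider
\begin{align}
&a\,\partial_t\theta=\diver(\alpha(\bar\eta)z)+v,\qquad z\text{ calibrates }\theta,\qquad\theta(0)=\theta_0,\label{Pth}\\
&\partial_t\eta-\Delta\eta=f:=u-g(\bar\eta)-\alpha'(\bar\eta)|D\theta|,\qquad\nabla\eta\cdot n_\Gamma=0,\qquad\eta(0)=\eta_0.\label{Peta}
\end{align}
In this setting we put $F:=1+|\partial_t\theta|+|\diver z|+|\nabla\bar\eta|$.

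\begin{lemma}\label{L:loc}
Let $a$ be measurable and lie between two positive constants. Let $\theta\in W^{1,2}(0,T;H)\cap L^\infty(Q)$ solve \eqref{Pth}. Then, for $\varphi\in V_\infty$,
\begin{equation}\label{fb}
\int|\varphi||D\theta|\le|\theta|_{L^\infty(Q)}\int(|\nabla\varphi|+F|\varphi|),\qquad|\langle f,\varphi\rangle|\le C\int(|\nabla\varphi|+F|\varphi|).
\end{equation}
In particular $f\in L^2(0,T;V^*)$, and \eqref{Peta} has a unique solution $\eta\in\sV\cap W^{1,2}(0,T;V^*)$. For $\zeta=\zeta_{x,r}$, and also for $\zeta\equiv1$ with $r=1$,
\begin{align}
\frac d{dt}\int\zeta|D\theta|+c\int\zeta F^2&\le C\int\zeta\,(r^{-2}+|\nabla\bar\eta|^2),\label{locth}\\
\frac d{dt}\int\zeta\eta^2+\int\zeta|\nabla\eta|^2&\le C\int\zeta\,\bigl(r^{-2}(1+\eta^2)+F|\eta|\bigr).\label{loceta}
\end{align}
The constants depend on $a,1/a,u,v$ only through their $L^\infty$ norms.
\end{lemma}

\begin{proof}
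The bounds \eqref{fb} follow from \eqref{cal}. By \eqref{Pth},
\[
\bigl|\diver z-a\,\partial_t\theta/\alpha(\bar\eta)\bigr|\le C(1+|\nabla\bar\eta|).
\]
Lemma \ref{L:cal}(iii) therefore gives
\[
\frac d{dt}\int\zeta|D\theta|\le-c\int\zeta|\partial_t\theta|^2+C\int\zeta|\partial_t\theta|(r^{-1}+|\nabla\bar\eta|),
\]
and Young's inequality yields \eqref{locth}. For \eqref{loceta}, test \eqref{Peta} with $\zeta\eta$ and use \eqref{fb}.
\end{proof}

Let $T_*\le1$ be so small that $\omega_0(r)\le1$ for $r^2\le T_*$. Put $Q_*:=(0,T_*)\times\Omega$ and $\delta_0:=(1+\sup|\alpha_0'/\alpha_0|)^{-1}$. Let $\cK$ be the set of $\bar\eta\in L^2(0,T_*;V)$ such that:
\begin{itemize}
\item[(K1)] $|\bar\eta|_{L^2(Q_*)}\le1$, and $\int_0^{r^2}\!\int\zeta_{x,r}|\nabla\bar\eta|^2\le r^{N-1}$ for $x\in\R^N$ and $r^2\le T_*$;
\item[(K2)] $|\partial_t\bar\eta|\le\delta_0/t$ a.e.\ in $Q_*$;
\item[(K3)] $|\nabla\bar\eta(t)|_s\le t^{-3/4}$ for a.e.\ $t$, and $|\nabla\partial_t\bar\eta|_{L^s((t/2,t)\times\Omega)}\le t^{1/s-7/4}$ for $t\le T_*$.
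\end{itemize}
This set contains $0$, is convex and closed in $L^2(Q_*)$, and is bounded in $L^2(0,T_*;V)$.

\begin{lemma}\label{L:BC}
Let $\bar\eta\in\cK$ and $a=\alpha_0(\bar\eta)$. Then \eqref{Pth} has a unique solution $\theta\in W^{1,2}(0,T_*;H)\cap L^\infty(Q_*)$. It satisfies $|\theta|\le C$ and
\begin{equation}\label{BC}
\bigl|[F(t)-C/t]^+\bigr|_s\le Ct^{-3/4}\quad\text{for a.e. }t,
\end{equation}
with $C$ independent of $\bar\eta$ and $T_*$.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} Let $\phi$ be the difference of two solutions and $y:=\int a\phi^2$. By \eqref{kato} and (K2), $y'\le y/t$. Also $y(t)\le Ct\int_0^t|\partial_t\phi|_H^2=o(t)$. Hence $y=0$.

\emph{Existence.} Put $b:=\alpha(\bar\eta)$. Use \eqref{step} with $T_*/\tau$ an integer and with $a_i,b_i$ the means of $a,b$ over $(t_{i-1},t_i)$. Let $\Theta$ be a uniform bound for the $|\theta_i|$. By \eqref{EL},
\[
|D\theta_i|(\Omega)-|D\theta_{i-1}|(\Omega)\le-\tau\int p_i\diver z_i\le-c\tau|p_i|_H^2+C\tau(1+|\nabla b_i|_2^2).
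\]
Compactness and Lemma \ref{L:cal}(iv) give a solution as $\tau\downarrow0$.

\emph{Proof of \eqref{BC}.} Let $i\ge3$. By (K2) and (A2),
\[
|a_i-a_{i-1}|+|b_i-b_{i-1}|+|v_i-v_{i-1}|\le C/i.
\]
Equation \eqref{EL} at step $i-1$ gives
\[
\diver(b_iz_{i-1})=\frac{b_i}{b_{i-1}}(a_{i-1}p_{i-1}-v_{i-1})+b_{i-1}z_{i-1}\cdot\nabla\frac{b_i}{b_{i-1}} .
\]
Combining it with step $i$, we obtain
\begin{equation}\label{diff}
a_ip_i-\diver\bigl(b_i(z_i-z_{i-1})\bigr)=a_i\bigl((1+c_i/i)p_{i-1}+e_i\bigr),
\end{equation}
with functions $c_i,e_i$ satisfying
\[
|c_i|\le C_1,\qquad|e_i|\le C|\nabla(b_i-b_{i-1})|+C(1+|\nabla b_{i-1}|)/i .
\]
We take $C_1$ to be a positive integer so large that also $a_i/a_{i-1}\le1+C_1/i$. Since $|\nabla\partial_tb|\le C(|\nabla\partial_t\bar\eta|+|\nabla\bar\eta|/t)$, summing (K3) over dyadic intervals gives
\begin{equation}\label{esum}
\sum_{j=3}^it_j|e_j|_s\le C\int_0^{t_i}\bigl(t|\nabla\partial_tb|_s+1+|\nabla b|_s\bigr)dt\le Ct_i^{1/4}.
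\end{equation}

Now we use homogeneity. Put $k:=2C_1+1$ and
\[
P_i:=t_ip_i-k\theta_{i-1}=i\theta_i-(i+k)\theta_{i-1}.
\]
This is the difference of two functions calibrated by $z_i$ and $z_{i-1}$. Multiply \eqref{diff} by $t_i$ and use $\tau p_{i-1}=(P_{i-1}+k\theta_{i-2})/(i-1)$. The result is
\begin{gather*}
a_i(P_i-Y_i)=t_i\diver\bigl(b_i(z_i-z_{i-1})\bigr),\\
Y_i:=(1-\kappa_i)P_{i-1}-\kappa_ik\theta_{i-2}+t_ie_i,\qquad\kappa_i:=\frac{k-1-c_i}{i-1}.
\end{gather*}
Let $\Psi(\xi):=[|\xi|-5k\Theta]^+$. For $i\le2k$ we have $\Psi(P_i)=0$. For $i>2k$ we have $C_1/i\le\kappa_i\le1$, so the convexity of $\Psi$ gives
\[
\Psi(Y_i)\le(1-C_1/i)\Psi(P_{i-1})+t_i|e_i|.
\]
By \eqref{kato} with $j=(\Psi^s)'$ and the convexity of $\Psi^s$, we have $\int a_i\Psi(P_i)^s\le\int a_i\Psi(Y_i)^s$. Thus $n_i:=(\int a_i\Psi(P_i)^s)^{1/s}$ satisfies $n_i\le n_{i-1}+Ct_i|e_i|_s$. By \eqref{esum}, $n_i\le Ct_i^{1/4}$, and hence
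\[
\bigl|\,[\,|p_i|-6k\Theta/t\,]^+\bigr|_s\le Ct^{-3/4}\quad\text{for }t\in(t_{i-1},t_i].
\]
This constraint is convex and closed in $L^2(Q_*)$, so it passes to the weak limit $\partial_t\theta$. Since $F\le C(1+|\partial_t\theta|+|\nabla\bar\eta|)$, (K3) now gives \eqref{BC}.
\end{proof}

For $\bar\eta\in\cK$, let $\theta$ be as in Lemma \ref{L:BC}, and let $\mathcal S\bar\eta:=\eta$ solve \eqref{Peta}.

\begin{lemma}\label{L:inv}
The functions $\eta=\mathcal S\bar\eta$ and $F$ satisfy \eqref{small}, with $\varepsilon$ independent of $\bar\eta$ and $T_*$. If $T_*$ is small enough, then $\mathcal S\cK\subset\cK$.
\end{lemma}

\begin{proof}
Fix $t_0=r^2\le T_*$, and write $\zeta=\zeta_{x,r}$ and $[\cdot]_p=[\cdot]_{p,t_0}$. The symbol $o(1)$ refers to $t_0\downarrow0$, uniformly in $x$, $\bar\eta$ and $T_*$. Note that $N/(2s)<1/8$.

\emph{Step 1: smallness of $F$.} By \eqref{locth} and (K1),
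\begin{equation}\label{sm1}
\sup_{t\le t_0}\int\zeta|D\theta(t)|+\int_0^{t_0}\!\!\int\zeta F^2\le C(\omega_0(r)+r)\,r^{N-2}.
\end{equation}
Thus $t_0[F]_2=o(1)$. By \eqref{BC}, $t_0[F]_s\le C+Ct_0^{1/4-N/(2s)}\le C$. Interpolation gives
\begin{equation}\label{sm2}
t_0[F]_{N+2}+t_0[F]_{s/2}=o(1).
\end{equation}
Insert $F|\eta|\le r^{-2}\eta^2+r^2F^2$ in \eqref{loceta}. Gronwall's lemma and \eqref{sm1} yield
\[
\sup_{t\le t_0}\int\zeta\eta(t)^2+\int_0^{t_0}\!\!\int\zeta|\nabla\eta|^2\le Cr^N .
\]
In particular $|\eta(t)|_H\le C$. So $\eta$ satisfies (K1) if $T_*$ is small.

\emph{Step 2: early times.} Take a smooth $\chi(t)\in[0,1]$ with $\chi=0$ for $t\le t_0/6$, $\chi=1$ for $t\ge t_0/4$, and $|\chi'|\le C/t_0$. Write $\eta=\eta^\flat+\eta^\sharp$, where $\eta^\flat$ has initial value $\eta_0$ and source $(1-\chi)f$, and $\eta^\sharp$ has initial value $0$ and source $\chi f$.

The source $f(t)$ is a measure dominated by $C(dy+|D\theta(t)|)$. Subtracting a constant from $\eta_0$ does not change the derivatives of $\eta^\flat$. So Duhamel's formula, (H1) and \eqref{sm1} give
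\begin{equation}\label{flat}
r|\nabla\eta^\flat|+r^2|\partial_t\eta^\flat|+r^3|\nabla\partial_t\eta^\flat|\le C(\omega_0(r)+r)\quad\text{on }[t_0/2,t_0]\times\Omega.
\end{equation}

\emph{Step 3: the time derivative of $f$.} For a.e.\ $t,t'\in(t_0/8,t_0)$, by (K2), (A2), \eqref{two} and \eqref{fb},
\[
|\langle f(t)-f(t'),\varphi\rangle|\le C\int\Bigl(\frac{|t-t'|}{t_0}+|\theta(t)-\theta(t')|\Bigr)\bigl(|\nabla\varphi|+(F(t)+F(t'))|\varphi|\bigr).
\]
Put $\Lambda:=t_0^{-1}+F$. The difference quotients of $\theta$ and the time translates of $F$ converge in $L^2$. Using \eqref{fb} for the term $\chi'f$, we obtain
\[
\Bigl|\int_0^{t_0}\langle\chi f,\partial_t\varphi\rangle\,dt\Bigr|\le C\int_{t_0/8}^{t_0}\!\int\Lambda\,(|\nabla\varphi|+F|\varphi|)\quad\text{for }\varphi\in C_c^\infty((0,t_0)\times\overline\Omega).
\]
By the Hahn--Banach theorem,
\[
\langle\partial_t(\chi f),\varphi\rangle=\int(f_0\varphi+f_1\cdot\nabla\varphi),\qquad|f_0|\le C\Lambda F,\qquad|f_1|\le C\Lambda,
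\]
where $f_0,f_1$ vanish for $t<t_0/8$. By \eqref{BC}, $|f_0(t)|_{s/2}\le Ct_0^{-2}$ and $|f_1(t)|_s\le Ct_0^{-1}$. So $\chi f\in W^{1,2}(0,t_0;V^*)$, and $q:=\partial_t\eta^\sharp$ solves the heat equation with source $\partial_t(\chi f)$ and $q(0)=0$.

\emph{Step 4: bounds for $q$.} Since $s/3>N+2$, Duhamel's formula, (H1), H\"older's inequality and \eqref{sm2} give
\[
|q|\le Cr^2[f_0]_{s/3}+Cr[f_1]_{s/3}\le C[\Lambda]_s\bigl(r^2[F]_{s/2}+r\bigr)=o(1)/t_0 .
\]
With \eqref{flat} and \eqref{sm2} this proves \eqref{small}, and (K2) for small $T_*$.

By (H1), the gradient of the heat semigroup maps $L^{s/2}$ to $L^s$ with norm at most $Ct^{-1/2-N/(2s)}\le Ct^{-5/8}$. Use this for $f_0$, and (H2) for $f_1$. Then
\[
|\nabla q|_{L^s((0,t_0)\times\Omega)}\le Ct_0^{1/s-13/8},\qquad\sup_{t\le t_0}|\nabla\eta^\sharp(t)|_s\le Ct_0^{-5/8}.
\]
With \eqref{flat}, this gives (K3) once $CT_*^{1/8}\le1$.
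\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
Fix $T_*$ as in Lemma \ref{L:inv}. By \eqref{locth} with $\zeta\equiv1$, both $\sup_t|D\theta(t)|(\Omega)$ and $|F|_{L^2(Q_*)}$ are bounded uniformly over $\bar\eta\in\cK$. So the functions $\theta$ form a relatively compact subset of $L^2(Q_*)$. By \eqref{fb} and the Aubin--Lions lemma, so do the functions $\mathcal S\bar\eta$. Lemma \ref{L:cal}(iv) and the uniqueness for \eqref{Pth} and \eqref{Peta} show that $\mathcal S$ is continuous in $L^2(Q_*)$.

Schauder's theorem gives a fixed point $\eta$. By (A3), $\langle f,[\eta-M_+]^+\rangle\le0$ and $\langle f,[M_--\eta]^+\rangle\ge0$. Testing \eqref{Peta} with these two functions shows that $\eta$ takes values in $\cI$. The estimates are those of Lemmas \ref{L:BC} and \ref{L:inv}.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Main Theorem 1}

We need two lemmas. The first holds for every solution.

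\begin{lemma}\label{L:mor}
Let $[\eta,\theta]$ be a solution with bounded forcings, where $\alpha_0(\eta)$ may be replaced by any mobility $a$ as in Lemma \ref{L:loc}. Put $\Theta:=|\theta|_{L^\infty(Q)}$ and $\zeta=\zeta_{x,r}$. With constants as in that lemma,
\begin{gather}
\sup_t|D\theta(t)|(\Omega)+|F|_\sH^2\le C\bigl(1+|D\theta_0|(\Omega)\bigr),\label{m0}\\
\int\zeta|D\theta(t)|+r^{-2}\int_0^t\!\!\int\zeta|\nabla\eta|^2\le C\int\zeta|D\theta_0|+Cr^N\quad\text{for }t\le r^2,\label{m1}\\
\int\zeta|D\theta(t)|\le C\Bigl(\frac{\Theta^2r^N}t+r^{N-1}\Bigr)\quad\text{for }0<t\le T.\label{m2}
\end{gather}
Moreover, for each $t_0>0$ we have $\omega(\eta(t),\theta(t);r)\le C(t_0)\sqrt r$ for all $t\in[t_0,T]$.
\end{lemma}

\begin{proof}
Add a large multiple $C_*$ of \eqref{loceta} to \eqref{locth}, with $\bar\eta=\eta$. Since $\eta$ is bounded, the function $E:=\int\zeta|D\theta|+C_*\int\zeta\eta^2$ satisfies
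\begin{equation}\label{ric}
E'+c\int\zeta F^2\le Cr^{N-2}.
\end{equation}
For $\zeta\equiv1$ this gives \eqref{m0}. For $t\le r^2$, it bounds $\int\zeta|D\theta(t)|$ and $\int_0^t\!\int\zeta F^2$ by the right side of \eqref{m1}. Integrating \eqref{loceta}, with $F\le r^{-2}+r^2F^2$, completes \eqref{m1}.

By \eqref{fb}, $E\le\Theta\int\zeta F+Cr^{N-1}$. So \eqref{ric} gives
\[
(t^2E)'\le\int\zeta\,(2t\Theta F-ct^2F^2)+Ctr^{N-1}+Ct^2r^{N-2}\le C\bigl(\Theta^2r^N+tr^{N-1}+t^2r^{N-2}\bigr).
\]
This proves \eqref{m2} for $t\le r$. For $t>r$, take $t-r$ as the initial time.

Let $t\ge t_0$ and $\sigma\le\min\{1,t_0/2\}$. By Duhamel's formula, (H1) and \eqref{m2}, $\eta(t)$ differs from $\int K(\sigma,\cdot,y)\eta(t-\sigma,y)\,dy$ by at most $C(t_0)\sqrt\sigma$. The latter function has Lipschitz constant at most $C/\sqrt\sigma$. Taking $\sigma=|x-x'|$ gives $|\eta(t,x)-\eta(t,x')|\le C(t_0)|x-x'|^{1/2}$. Together with \eqref{m2}, this bounds $\omega$.
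\end{proof}

\begin{lemma}[Weak--strong estimate]\label{L:ws}
Let $[\eta,\theta]$ be given by Theorem \ref{T:loc}, and let $[\wt\eta,\wt\theta]$ be any solution with bounded forcings $\wt u,\wt v$. Define $J$ as in Main Theorem \ref{M2}, and put $d:=|\wt u-u|_\sH^2+|\wt v-v|_\sH^2$. For each $\gamma\in(0,1)$ there is $T_\gamma\in(0,T_*/2]$ such that, as long as both solutions are defined,
\begin{equation}\label{ws}
J(t)\le C\Bigl(\frac t{t'}\Bigr)^\gamma\bigl(J(t')+d\bigr)\quad\text{and}\quad J(t)\le C\bigl(J(0)+d\bigr)^{1-\gamma}\quad\text{for }0<t'\le t\le T_\gamma .
\end{equation}
The numbers $T_\gamma$ and $C$ depend on the two solutions only through $\omega_0$ and an upper bound for $|D\theta_0|(\Omega)$, $|D\wt\theta_0|(\Omega)$ and the $L^\infty$ norms of $\theta_0,\wt\theta,\wt u,\wt v$.
\end{lemma}

\begin{proof}
Let $z,\wt z$ be the calibrating fields. Put $w:=\wt\eta-\eta$, $\phi:=\wt\theta-\theta$ and $\cD:=\cD[\wt\theta,z]$. The function $F$ is that of the regular solution. By \eqref{cal},
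\begin{gather}
\int\psi|D\wt\theta|-\int\psi|D\theta|=\cD(\psi)-\int\phi\diver(\psi z),\label{id1}\\
-\int\phi\diver\bigl(\psi(\wt z-z)\bigr)=\cD(\psi)+\cD[\theta,\wt z](\psi).\label{id2}
\end{gather}

\emph{Step 1: the angle.} Multiply the equation for $\wt\theta$ by $\varrho:=\alpha_0(\eta)/\alpha_0(\wt\eta)$, and subtract the equation for $\theta$. With $\beta:=\varrho\,\alpha(\wt\eta)\ge c$, we get
\[
\alpha_0(\eta)\partial_t\phi-\diver\bigl(\beta(\wt z-z)\bigr)=\diver\bigl((\beta-\alpha(\eta))z\bigr)-\alpha(\wt\eta)\,\wt z\cdot\nabla\varrho+\varrho\wt v-v .
\]
Thanks to this multiplication, no time derivative of the second solution appears on the right. Both $\varrho-1$ and $\beta-\alpha(\eta)$ are $C^{1,1}$ functions of $(\eta,w)$ that vanish for $w=0$. So they are bounded by $C|w|$, and their gradients by $C(|\nabla w|+|w||\nabla\eta|)$. Testing with $\phi$ and using \eqref{id2} gives
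\begin{equation}\label{w1}
\frac d{dt}\int\alpha_0(\eta)\phi^2+c\,\cD(1)\le C\int|\phi|\bigl(|\nabla w|+F|w|+|\wt v-v|+|\partial_t\eta||\phi|\bigr).
\end{equation}

\emph{Step 2: the order.} Let $\zeta=\zeta_{x,r}$, or $\zeta\equiv1$ with $r=1$. Test the difference of the two equations (S1) with $\zeta w$. The terms involving measures add up to
\[
\int\zeta w\,\bigl(\alpha'(\wt\eta)-\alpha'(\eta)\bigr)|D\wt\theta|+\int\zeta w\,\alpha'(\eta)\bigl(|D\wt\theta|-|D\theta|\bigr).
\]
Since $w$ is bounded, the first is at most
\[
C\int\zeta w^2|D\wt\theta|\le C\cD(\zeta)+C\int|\diver(\zeta w^2z)|
\]
in absolute value. By \eqref{id1}, the second is at most $C\cD(\zeta)+\int|\phi||\diver(\zeta w\alpha'(\eta)z)|$ in absolute value. Young's inequality gives
\begin{equation}\label{w2}
\frac d{dt}\int\zeta w^2+\int\zeta|\nabla w|^2\le C\cD(\zeta)+C\int\zeta\Bigl(\frac{w^2}{r^2}+\phi^2+(|w|+|\phi|)F|w|+|\wt u-u|^2\Bigr).
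\end{equation}
Add a large multiple $C_*$ of \eqref{w1} to \eqref{w2} with $\zeta\equiv1$. The function $y:=|w|_H^2+C_*\int\alpha_0(\eta)\phi^2$ is comparable to $J$, and
\begin{equation}\label{w3}
y'+\cD(1)\le C(1+|\partial_t\eta|_\infty)\,y+C\sqrt y\,|Fw|_H+C|\wt u-u|_H^2+C|\wt v-v|_H^2 .
\end{equation}

\emph{Step 3: the term $Fw$.} Let $t_0=r^2\le T_*$. Let $I=(t_0/2,t_0)$, shortened if the second solution ends before $t_0$. Define the finite quantities
\[
X:=t_0\int_I|Fw|_H^2,\qquad Y:=\sup_Iy+\int_I\cD(1)+d .
\]
With $\zeta=\zeta_{x,r}$, let $A(x)$ be the sum of $\int\zeta w(t_0/2)^2$ and the integral over $I$ of the right side of \eqref{w2}. Since $\cD$ is positive, $\sum_{x\in r\mathbb Z^N}A(x)\le C(X+Y)$. The Gagliardo--Nirenberg inequality and \eqref{w2} give
\[
|\zeta^{1/2}w|^2_{L^{2(N+2)/N}(I\times\Omega)}\le C\sup_I|\zeta^{1/2}w|_H^2+C\int_I|\zeta^{1/2}w|_V^2\le CA(x).
\]
By \eqref{small}, $|\zeta^{1/2}F|^2_{L^{N+2}(I\times\Omega)}\le\varepsilon(t_0)^2/t_0$. So H\"older's inequality gives
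\[
t_0\int_I\!\int\zeta^2F^2w^2\le C\varepsilon(t_0)^2A(x).
\]
Summing over $x\in r\mathbb Z^N$, we find $X\le C\varepsilon(t_0)^2(X+Y)$. For small $t_0$ it follows that $X\le C\varepsilon(t_0)^2Y$.

\emph{Step 4: iteration.} Integrating \eqref{w3}, we obtain for $t\in I$
\[
y(t)+\int_{t_0/2}^t\cD(1)\le y(t_0/2)+C\bigl(t_0+\varepsilon(t_0)\bigr)Y+Cd .
\]
For small $t_0$, this first gives $Y\le C(y(t_0/2)+d)$, and then
\[
\sup_Iy\le2^\gamma y(t_0/2)+Cd .
\]
Choose $T_\gamma$ so that this holds for $t_0\le2T_\gamma$. Iterating over the intervals $(2^jt',2^{j+1}t')$ proves the first estimate in \eqref{ws}.

For the second, let $\wt F$ be the analogue of $F$ for $[\wt\eta,\wt\theta]$. By \eqref{fb}, applied to both solutions,
\[
J'\le C+C|F+\wt F|_H\sqrt J.
\]
Hence \eqref{m0} gives $J(t)\le C(J(0)+t)$. Use this for $t\le t':=J(0)+d$, and use the first estimate for $t\ge t'$. If $J(0)+d=0$, let $t'\downarrow0$ instead. If $t'>T_\gamma$, the claim follows from the boundedness of $J$.
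\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M1}]
Existence is Theorem \ref{T:glob}, and the bound for $|D\theta(t)|$ follows from \eqref{m2}.

Let $[\eta,\theta]$ be any solution and $t_0\in(0,T)$. By Lemma \ref{L:mor}, the states $[\eta(t_1),\theta(t_1)]$ with $t_1\in[t_0/2,T)$ have a common modulus $\omega_0$ and common bounds. Apply Theorem \ref{T:loc} and Lemma \ref{L:ws} with initial time $t_1$. We find $\sigma\in(0,t_0/2)$, independent of $t_1$, such that
\begin{equation}\label{restart}
[\eta,\theta]\text{ equals the regular solution started at $t_1$, on }[t_1,t_1+2\sigma]\cap[0,T].
\end{equation}
The estimates of Theorem \ref{T:loc} are uniform on the intervals $[t_1+\sigma,t_1+2\sigma]$, and finitely many of these cover $[t_0,T]$. Since $s\ge4(N+2)$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Main Theorem 2}

By Remark \ref{R:V}, condition \eqref{V} holds in all cases, so Theorem \ref{T:loc} applies at time $0$. Let $[\eta,\theta]$ be any solution with the given data. By Lemma \ref{L:ws}, it equals the regular solution near $t=0$. Applying the lemma again, now to $[\wt\eta,\wt\theta]$, we find $t_0>0$ with
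\[
J(t)\le C(J(0)+d)^{1-\gamma}\quad\text{on }[0,t_0].
\]
Next use \eqref{restart}, decreasing $\sigma$ if necessary. By \eqref{m0}, the constants of Lemma \ref{L:ws} are uniform in the initial time $t_1\in[t_0/2,T)$. The first estimate in \eqref{ws} gives
\[
J(t)\le C\bigl(J(t_1+\sigma)+d\bigr)\quad\text{on }[t_1+\sigma,t_1+2\sigma]\cap[0,T].
\]
Take $t_1=t_0-\sigma,\ t_0,\ t_0+\sigma,\dots$. After finitely many steps, the desired estimate holds on $[0,T]$. The case $J(0)=d=0$ gives uniqueness. \qed

\subsection{Proof of Main Theorem 3}

The initial angle will oscillate near a point, and the oscillation pushes $\eta$ down until it dies out. The mobility will be chosen so that a lower $\eta$ makes the oscillation last longer. We show that this feedback can either stay off or sustain itself from $t=0$.

We may assume $0\in\Omega$. For $h\in(0,1)$ with $B_h(0)\subset\Omega$, put
\[
\theta_0(y):=h\,(-1)^{\lfloor h/(2|y|)\rfloor}.
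\]
This function jumps by $2h$ across the spheres $|y|=h/(2j)$, $j\ge1$. Since $N\ge3$, their areas are summable, and $|D\theta_0|(B_r(0))\le C(h^2r^{N-2}+r^{N-1})$. If $|x|\ge2r$, at most $1+Chr/|x|^2$ of the spheres meet $B_r(x)$. Summing over a lattice of balls, we obtain
\begin{equation}\label{data}
\int\zeta_{x,r}|D\theta_0|\le C\Bigl(\frac{h^2r^N}{(r+|x|)^2}+r^{N-1}\Bigr).
\end{equation}
In particular, $\theta_0$ has the growth stated in the theorem.

For the moment, let $[\eta,\theta]$ be any solution with data $[1,\theta_0]$ and $|\theta|\le h$, for a measurable mobility $a$ such that
\[
\lambda:=\alpha(\eta)/a\in[1/2,1].
\]
The constants $C$ below are independent of $h$ and $a$. Define
\[
U(t,x):=\frac1{h^2}\int_0^t\!\!\int K(t-\sigma,x,\cdot)\,|D\theta(\sigma)|\,d\sigma .
\]
Let $t=r^2\le1$. Use (H1), together with \eqref{m1} and \eqref{data} for $\sigma\le t/2$, and \eqref{m2} for $\sigma\ge t/2$. This gives
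\begin{equation}\label{inner}
\int K(t-\sigma,x,\cdot)|D\theta(\sigma)|\le C\bigl(h^2/t+(t-\sigma)^{-1/2}\bigr).
\end{equation}
Hence $U\le C_2$ for $t\le h^4$, with $C_2$ independent of $h$ and $a$. The first equation of (S) reads $(\partial_t-\Delta+1)(1-\eta)=\eta|D\theta|$. Duhamel's formula and $\eta\le1$ give $1-\eta\le h^2U$. Inserting $\eta\ge1-C_2h^2$ back into the formula, we get, provided $C_2h^2<1$,
\begin{equation}\label{sand}
e^{-t}(1-C_2h^2)\,U\le\frac{1-\eta}{h^2}\le U\quad\text{for }t\le h^4 .
\end{equation}

For $0\le\kappa\le1/2$, define a region, a decay profile and its heat potential by
\begin{gather*}
\mathcal P_\kappa:=\{(t,x)\in Q:\ t\ge(1-\kappa)|x|^2\},\qquad\mathsf f_\kappa(\sigma):=\max\Bigl\{1-\sigma,\ \frac{1+\kappa-\sigma}2,\ 0\Bigr\},\\
W_\kappa(\xi):=\int_0^1\!\!\int_{\R^N}K_\infty(1-t,\xi-y)\,\frac1{|y|^2}\,\mathsf f_\kappa\Bigl(\frac t{|y|^2}\Bigr)\,dy\,dt .
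\end{gather*}
Note that $\mathsf f_0(\sigma)=[1-\sigma]^+$. Put $W_*:=W_0(0)$.

\begin{lemma}\label{L:prof}
We have $W_0\le W_*$ on $\R^N$. There exist $\kappa\in(0,1/2]$ and $\delta>0$, depending only on $N$, such that $W_\kappa(\xi)\ge W_*+4\delta$ for $|\xi|\le1+\kappa$.
\end{lemma}

\begin{proof}
The function $W_0$ is radial, and $W_0(x/\sqrt t)$ solves the heat equation with source $|x|^{-2}\mathsf f_0(t/|x|^2)$. This source is locally Lipschitz for $t>0$. So $W_0$ is of class $C^2$, and as a function of $\rho=|\xi|$ it satisfies
\[
-\bigl(\rho^{N-1}e^{\rho^2/4}W_0'\bigr)'=\rho^{N-3}e^{\rho^2/4}[1-\rho^{-2}]^+ .
\]
Thus $W_0=W_*$ on $[0,1]$, it decreases afterwards, and $W_0\ge W_*-C\kappa^3$ on $[0,1+\kappa]$.

Next, $\mathsf f_\kappa\ge\mathsf f_0$ everywhere, and $\mathsf f_\kappa-\mathsf f_0\ge\kappa/4$ on $[1,1+\kappa/2]$. The set of $(t,y)$ with $1/4<t<1/2$ and $1\le t/|y|^2\le1+\kappa/2$ has measure at least $c\kappa$. Therefore $W_\kappa\ge W_0+c\kappa^2$ for $|\xi|\le2$. Choose $\kappa$ so small that $4\delta:=c\kappa^2-C\kappa^3>0$.
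\end{proof}

Fix these $\kappa$ and $\delta$.

\begin{lemma}\label{L:blow}
For fixed $h$, the following hold as $t\downarrow0$.
\begin{itemize}
\item[(i)] If $\lambda\equiv1$, then $\limsup\ \sup_{x\in\Omega}U(t,x)\le W_*$.
\item[(ii)] If $\lambda=1/2$ on $\mathcal P_\kappa$, then $\liminf\ \inf\{U(t,x):(t,x)\in\mathcal P_\kappa\}\ge W_*+4\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Let $r_n\downarrow0$ and $x_n\in\Omega$. Define measures $m_n$ on $(0,\infty)\times\R^N$ by
\[
\langle m_n,\varphi\rangle:=h^{-2}r_n^{-N}\int_0^T\!\!\int\varphi(t/r_n^2,\,\cdot/r_n)\,|D\theta(t)|\,dt .
\]
By \eqref{m2}, a subsequence converges locally weakly-$*$ to a measure with a density $m(t,y)$, where $0\le m\le C/t$.

Let $0<\epsilon<1/2$. By \eqref{inner}, the times $\sigma<\epsilon r_n^2$ and $\sigma>(1-\epsilon)r_n^2$ contribute at most $C\epsilon+o(1)$ to $U(r_n^2,x_n)$. For the remaining times, (H1), \eqref{m1} and \eqref{data} bound the contribution by $C_\epsilon(1+|x_n|/r_n)^{-2}+o(1)$. The same estimates show that the part of it coming from $|y-x_n|\ge Lr_n$ tends to zero as $L\to\infty$, uniformly in $n$. With (H3), we conclude that
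\begin{equation}\label{limU}
U(r_n^2,x_n)\to
\begin{cases}
0&\text{if }|x_n|/r_n\to\infty,\\[0.5ex]
\displaystyle\int_0^1\!\!\int_{\R^N}K_\infty(1-t,\xi-y)\,m(t,y)\,dy\,dt&\text{if }x_n/r_n\to\xi .
\end{cases}
\end{equation}

\emph{Step 2: a lower bound for $m$.} Fix $L\ge1$ and $\psi_0\in C_c^\infty(\R^N\setminus\{0\})$. Write $r=r_n$, and put
\[
\psi(y):=\psi_0(y/r)^2,\qquad E(t):=\int\psi|D\theta(t)|.
\]
Let $e$ denote $r^{-1}+|\nabla\eta|$, restricted to the support of $\psi$ and multiplied by a large constant depending on $\psi_0$. By \eqref{m1} and \eqref{data},
\begin{equation}\label{err}
\int_0^{Lr^2}\!\!\int e^2=O(r^N).
\end{equation}

Let $\ell$ be the piecewise linear function with $\ell(j)=(-1)^{j-1}$ at the integers, and put $Z(y):=\ell(h/(2|y|))\,y/|y|$. Then
\[
|Z|\le1,\qquad Z\cdot D\theta_0=|D\theta_0|,\qquad|\diver Z|\le\frac h{|y|^2}+\frac{N-1}{|y|}.
\]
So $E_Z(t):=-\int\theta(t)\diver(\psi Z)$ satisfies $E_Z\le E$, with equality at $t=0$. The equation for $\theta$ reads
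\begin{equation}\label{divz}
\diver z=\partial_t\theta/\lambda-z\cdot\nabla\log\alpha(\eta).
\end{equation}
By Lemma \ref{L:cal}(iii),
\begin{align*}
(E-2E_Z)'&=-\int\partial_t\theta\diver\bigl(\psi(z-2Z)\bigr)\\
&\le\int\Bigl(-\frac{\psi|\partial_t\theta|^2}\lambda+2\sqrt\psi\,|\partial_t\theta|\Bigl(\frac{h\sqrt\psi}{|y|^2}+e\Bigr)\Bigr)\le\int\lambda\Bigl(\frac{h\sqrt\psi}{|y|^2}+e\Bigr)^2 .
\end{align*}
Integrate, and use $-E\le E-2E_Z$ and \eqref{err}. Uniformly for $t\le Lr^2$,
\[
E(t)\ge E(0)-h^2\int_0^t\!\!\int\frac{\lambda\psi}{|y|^4}-O(r^{N-1}).
\]
Near $y$, consecutive jump spheres are at distance $(2+o(1))|y|^2/h$ as $y\to0$. So $h^{-2}r^{2-N}E(0)\to\int_{\R^N}\psi_0^2|y|^{-2}dy$, as a Riemann sum.

Suppose that $\lambda(t,y)\le\bar\lambda(t/|y|^2)$ for a bounded function $\bar\lambda$. Since $\psi_0$ and $L$ are arbitrary and $m\ge0$, it follows that
\begin{equation}\label{low}
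m(t,y)\ge\frac1{|y|^2}\Bigl[1-\int_0^{t/|y|^2}\bar\lambda(\sigma)\,d\sigma\Bigr]^+\quad\text{a.e.}
\end{equation}

In case (ii), take $\bar\lambda=1$ on $[0,1-\kappa)$ and $\bar\lambda=1/2$ afterwards. Then \eqref{low} reads $m\ge|y|^{-2}\mathsf f_\kappa(t/|y|^2)$. On $\mathcal P_\kappa$ we have $|x|/\sqrt t\le(1-\kappa)^{-1/2}\le1+\kappa$. So \eqref{limU} and Lemma \ref{L:prof} prove (ii).

\emph{Step 3: equality when $\lambda\equiv1$.} Now \eqref{low} gives $m\ge|y|^{-2}\mathsf f_0(t/|y|^2)$. The integral of this lower bound over $t\in(0,\infty)$ equals $1/2$. On the other hand, \eqref{divz} and \eqref{cal} give
\[
\frac12\frac d{dt}\int\psi\theta^2+E\le\int e .
\]
By \eqref{err}, it follows that
\[
\int_0^{Lr^2}E\,dt\le\frac{h^2}2\int\psi+O(r^{N+1}).
\]
Thus $\int_0^\infty m(t,y)\,dt\le1/2$ for a.e.\ $y$. This forces $m=|y|^{-2}\mathsf f_0(t/|y|^2)$, and (i) follows from \eqref{limU} and Lemma \ref{L:prof}.
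\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M3}]
Fix $h$ so small that $(1-C_2h^2)(W_*+4\delta)\ge W_*+3\delta$. Take a smooth $\vartheta:\R\to[1,2]$ with $\vartheta=1$ on $(-\infty,W_*+\delta]$ and $\vartheta=2$ on $[W_*+2\delta,\infty)$. Put
\[
\alpha_0(\eta):=\alpha(\eta)\,\vartheta\Bigl(\frac{1-\eta}{h^2}\Bigr).
\]

Let $[\eta^1,\theta^1]$ be given by Theorem \ref{T:glob} for the mobility $\mathsf a=\alpha(\eta)$. By Lemma \ref{L:blow}(i) and \eqref{sand}, there is $t_1>0$ such that
\[
(1-\eta^1)/h^2\le W_*+\delta\quad\text{on }(0,t_1)\times\Omega .
\]
There $\alpha(\eta^1)=\alpha_0(\eta^1)$, so this pair is an energy solution to (S) on $[0,t_1]$.

Let $[\eta^2,\theta^2]$ be given by Theorem \ref{T:glob} for the mobility equal to $2\alpha(\eta)$ on $\mathcal P_\kappa$ and to $\alpha_0(\eta)$ elsewhere. By Lemma \ref{L:blow}(ii) and \eqref{sand}, after decreasing $t_1$,
\[
(1-\eta^2)/h^2\ge W_*+2\delta\quad\text{on }\mathcal P_\kappa\cap\{t<t_1\}.
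\]
There $2\alpha(\eta^2)=\alpha_0(\eta^2)$, so this pair is also an energy solution to (S) on $[0,t_1]$. Moreover, $\eta^1-\eta^2\ge h^2\delta$ on $\mathcal P_\kappa\cap\{t<t_1\}$.

Continue both pairs from $t_1$ to $T$ by Theorem \ref{T:glob}, with the mobility $\alpha_0$. At any positive time, each state satisfies (A4), and it satisfies \eqref{V} by Lemma \ref{L:mor}. By Main Theorems \ref{M1} and \ref{M2}, each pair is therefore an energy solution from that time onward. Hence $\F$ is nonincreasing along both.
\end{proof}

\end{document}
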